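\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{convention}{Convention}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\inj}{\mathrm{inj}}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title[Algebraic intersection and growth of balls]{Algebraic intersection and growth of balls on hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jiang and Pan that the algebraic intersection form attains a minimum, of order $(\log g)^{-2}$, on the moduli space of hyperbolic surfaces of genus $g$. The lower bound comes from the Gauss--Bonnet formula for one growing ball. It needs neither short homology bases nor a deformation of the surface. We also recover their asymptotic formula for surfaces with small homological systole.
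\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $X$ be an oriented hyperbolic surface. Write $\ell$ for length and $\Int$ for the algebraic intersection number. The \emph{algebraic intersection form} of $X$ is the number
\begin{equation}\label{eq:def}
K(X)=\sup_{\alpha,\beta}\frac{|\Int(\alpha,\beta)|}{\ell(\alpha)\ell(\beta)},
\end{equation}
the supremum being taken over pairs of oriented simple closed geodesics. Massart and Muetzel \cite{MM} asked whether $K$ has a minimum on the moduli space $\M_g$ of closed hyperbolic surfaces of genus $g\geq2$. Jiang and Pan \cite{JP} showed that it does, found the order of the minimum, and described how $K$ diverges. We give new proofs of these three results.

\begin{theorem}\label{thm:minimum}
For every $g\geq2$, some surface in $\M_g$ minimizes $K$.
\end{theorem}

The central result is the size of this minimum.

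\begin{theorem}\label{thm:estimate}
There is a universal constant $C$ such that, for every $g\geq2$,
\begin{equation*}
\frac{1}{(32\log(21g))^2}\leq\min_{X\in\M_g}K(X)\leq\frac{C}{(\log g)^2}.
\end{equation*}
\end{theorem}

Since $\log(21g)\leq6\log g$, both sides are of order $(\log g)^{-2}$.

Let $\sys(X)$ be the length of a shortest closed geodesic, and $\sys_h(X)$ that of a shortest nonseparating simple closed geodesic. Let $\Gamma$ consist of the nonseparating simple closed geodesics of length at most $1$. For $\gamma\in\Gamma$, choose a simple closed geodesic $\alpha_\gamma$ of least length among those meeting $\gamma$ exactly once. It is automatically nonseparating.

\begin{theorem}\label{thm:asymp}
Fix $g\geq 2$, and for $X\in\M_g$ with $\sys_h(X)\leq1$ put
\begin{equation*}
M(X)=\max_{\gamma\in\Gamma}\frac{1}{\ell(\gamma)\ell(\alpha_\gamma)}.
\end{equation*}
Then $K(X)/M(X)\to1$ as $\sys_h(X)\to0$.
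\end{theorem}

Only textbook results are quoted. The lower bound in Theorem \ref{thm:estimate} uses the collar theorem, the Gauss--Bonnet formula and the coarea formula. The remaining statements also use Mumford's compactness theorem, the Schwarz lemma, and the cocompactness of one arithmetic Fuchsian group.

\subsection{Background and motivation}
The lower bound is the main contribution of \cite{JP} to Theorem \ref{thm:estimate}. Up to the constant, it also follows from earlier work of Balacheff, Karam and Parlier \cite[Theorem 3.12]{BKP}. They found on every $X\in\M_g$ two closed geodesics that cross once and have length product $O((\log g)^2)$. Both proofs rest on the short homology bases of Balacheff, Parlier and Sabourau \cite[Theorem 1.1]{BPS}. These bases are obtained through surgery on the surface, Gromov's regularization of metrics, the nerve of a covering, and the Bollob\'as--Szemer\'edi--Thomason inequality for graphs. Their length bound degenerates with $\sys_h(X)$, so thin surfaces require a further argument. In \cite{JP} it is a deformation in Fenchel--Nielsen coordinates, controlled by trigonometry in each pair of pants. Our aim is to dispense with both the bases and the deformation.

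The upper bound, for which see also \cite{Boulanger,Torkaman}, is usually deduced from the existence in \emph{every} genus of a surface with systole at least $c\log g$. The congruence surfaces of Brooks and of Buser and Sarnak \cite{BS} only have a sparse set of genera, and filling the gaps takes work; see \cite{KS} for the history and \cite{LP,KS,Cai} for proofs. In their study of Jacobians, Buser and Sarnak reached all genera by gluing such surfaces, with the help of the circle method. We borrow the idea of gluing, but need only one surface and a double cover of it.

\subsection*{Sketch of the proof}
Suppose first that $X$ has no short geodesics. By the Gauss--Bonnet formula, the area of a ball of genus zero is controlled by the length of its boundary and the number of its noncontractible boundary curves. Each such curve has a definite length, so the area is at most a constant times the boundary length. The ball therefore grows exponentially until it acquires genus, which must happen at radius $O(\log g)$. In general we run the same argument with length counted only outside the collars (Proposition \ref{prop:ball}). If one of the resulting curves crosses a collar, we pair it with the shortest geodesic it crosses (Lemma \ref{lem:thick}). That lemma also shows that $K\to\infty$ as $\sys_h\to0$.

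Gluing two surfaces along a separating geodesic of length $1$ can be done without increasing $K$ (Lemma \ref{lem:glue}). This gives both the existence of the minimum and the passage to all genera in the upper bound.

Several ingredients are borrowed. Linear isoperimetric inequalities for planar hyperbolic surfaces are classical; see \cite{FR}. The pairing of a curve with a short geodesic that it crosses is used in \cite{JP}; compare also the proof of \cite[Theorem 3.12]{BKP}. Lemma \ref{lem:count} is a counting argument from \cite{MM}, and Lemma \ref{lem:factor}(i) adapts Gromov's curve factoring lemma. For Theorem \ref{thm:minimum} we keep the strategy of \cite{JP}, which lengthens separating curves by Thurston's strips \cite{Thurston}; Parlier \cite{Parlier} had treated $\sys_h$ similarly. The untwisting of curves in Section \ref{sec:asymp} is also an idea of \cite{JP}.

\tableofcontents

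\section{Intersection numbers and strip deformations}

\subsection{Intersection numbers}
Surfaces are oriented and curves are piecewise analytic. The symbol $\ell(c)$ denotes the length of the curve $c$ itself, which need not be geodesic. A \emph{cycle} is a finite sum of oriented closed curves, and its length is the sum of their lengths.

We use \eqref{eq:def} for every complete hyperbolic surface $W$ of finite topological type and positive genus. Then
\begin{equation}\label{eq:cycles}
|\Int(\alpha,\beta)|\leq K(W)\,\ell(\alpha)\ell(\beta)\qquad\text{for all cycles }\alpha,\beta.
\end{equation}
Indeed, putting a cycle in general position and resolving its crossings gives a homologous sum of simple closed curves, at an arbitrarily small cost in length. Those that bound a disc or a cusp contribute nothing to $\Int$. The others shorten to simple closed geodesics, and \eqref{eq:cycles} follows by bilinearity.

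Consequently $K(W')\leq\lambda^2K(W)$ whenever a $\lambda$-Lipschitz map $W'\to W$ preserves $|\Int|$. Nearby surfaces in $\M_g$ are bi-Lipschitz equivalent with constant near $1$, so $K$ is continuous on $\M_g$.

\begin{lemma}\label{lem:count}
Let $X\in\M_g$ and $E\subset X$. Suppose that every noncontractible loop through a point of $E$ has length at least $s>0$. Then distinct simple closed geodesics $\alpha,\beta$ meet in at most $9\ell(\alpha)\ell(\beta)/s^2$ points of $E$. In particular, $K(X)\leq9/\sys(X)^2$.
\end{lemma}

\begin{proof}
We may assume that both geodesics meet $E$, so both have length at least $s$. Cut them into at most $3\ell(\alpha)/s$ and $3\ell(\beta)/s$ arcs, each shorter than $s/2$. If an arc of $\alpha$ and an arc of $\beta$ meet at a point of $E$, they meet nowhere else. Otherwise they would form a geodesic bigon shorter than $s$ through that point, and geodesic bigons are noncontractible.
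\end{proof}

\subsection{Strip deformations}
A \emph{piece} is a complete hyperbolic surface of finite positive genus with exactly one end, this end being either a cusp or a funnel bounded by a geodesic shorter than $1$.

\begin{lemma}\label{lem:strip}
For every piece $W$ there are a complete hyperbolic surface $W'$, whose end is a funnel bounded by a geodesic of length $1$, and a $1$-Lipschitz map $W'\to W$ homotopic to an orientation-preserving homeomorphism.
\end{lemma}

\begin{proof}
Cut $W$ along a properly embedded nonseparating geodesic line, with arclength parameter $u$. Insert the hyperbolic strip $\R\times[0,s]$ with metric $du^2+\cosh^2u\,dv^2$, whose sides are geodesics. This gives a complete hyperbolic surface $W_s$, and forgetting $v$ gives a map $W_s\to W$ of the required kind. The translation length of a loop around the end depends continuously on $s$, since the holonomy does. It is less than $1$ for $s=0$. It is always at least $s$, because every such loop crosses the strip. Hence it equals $1$ for some $s$.
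\end{proof}

\section{Thick-thin decomposition and thick length}

Throughout this section, $X\in\M_g$.

\subsection{Tubes}
We recall the collar theorem \cite[Theorems 4.1.1 and 4.1.6]{Buser}. The simple closed geodesics $\gamma$ of length at most $2\arcsinh1$ have disjoint collars, with coordinates
\begin{equation*}
|\rho|<w_\gamma=\log\coth(\ell(\gamma)/4),\qquad\theta\in\R/\Z,
\end{equation*}
and metric $d\rho^2+\ell(\gamma)^2\cosh^2\rho\,d\theta^2$. The injectivity radius satisfies $\sinh(\inj)=\sinh(\ell(\gamma)/2)\cosh\rho$ in the collar of $\gamma$, and $\sinh(\inj)\geq1$ outside the collars.

\begin{convention}
A \emph{core} is a simple closed geodesic $\gamma$ with $\ell(\gamma)\leq1$. Its \emph{tube} is $T_\gamma=\{|\rho|\leq h_\gamma\}$, where $h_\gamma=\log(2/\ell(\gamma))$.
\end{convention}

We have $w_\gamma>h_\gamma+\log2$ and $\ell(\gamma)\cosh h_\gamma=1+\ell(\gamma)^2/4$. This gives the first three of the following facts.
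\begin{enumerate}
\item[(T1)] Each tube has width $2h_\gamma>1$, and distinct tubes are more than $1$ apart.
\item[(T2)] Two points of a boundary circle of a tube are joined along that circle by an arc of length at most $5/8$.
\item[(T3)] Outside the interiors of the tubes, $\inj\geq r:=\arcsinh(1/2)=0.481\ldots$
\item[(T4)] A simple closed geodesic other than $\gamma$ meets $T_\gamma$ only in \emph{crossings}, that is, arcs on which $\rho$ runs monotonically between $-h_\gamma$ and $h_\gamma$.
\end{enumerate}
For (T4), a line in $\HH^2$ that misses a lift of $\gamma$ but comes closer to it than $w_\gamma$ projects onto a segment of that lift longer than $\ell(\gamma)$. It therefore crosses its own translate.

A hyperbolic disc of radius $r$ has area $a_0=\pi(\sqrt5-2)$, so
\begin{equation}\label{eq:area}
\Area(X)=4\pi(g-1)<17g\,a_0.
\end{equation}

\subsection{Thick length}
The \emph{thick length} of a curve is the length of its part outside the tubes. Fix a point $x_0$ outside the tubes. Let $f(x)$ be the least thick length of a path from $x_0$ to $x$, and put
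\begin{equation*}
B_t=\{x\in X:f(x)\leq t\}.
\end{equation*}
The least value is attained, because it suffices to consider paths that follow shortest segments between the members of a sequence of distinct tubes. In particular $B_t$ is connected. The function $f$ is $1$-Lipschitz and takes a constant value $f_\gamma$ on $T_\gamma$. Looking at the last point of a path that lies in a tube, we get
\begin{equation}\label{eq:f}
f(x)=\min\Big\{d(x_0,x),\ \min_\gamma\big(f_\gamma+d(T_\gamma,x)\big)\Big\}.
\end{equation}

\begin{lemma}\label{lem:factor}
The sets $B_t$ have the following properties.
\begin{enumerate}[(i)]
\item A closed curve in $B_t$ is homologous to a sum of closed curves, each of thick length at most $2t+1$.
\item $B_{17g}=X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Cut the curve into arcs of length at most $1$, and join each division point to $x_0$ by a path of thick length at most $t$.

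(ii) Otherwise $f$ takes the values $1,2,\dots,17g$. Being constant on tubes, it takes them at points outside their interiors. The open discs of radius $r<1/2$ about these points are embedded and disjoint, which contradicts \eqref{eq:area}.
\end{proof}

The next lemma converts thick length into a bound on $K$. Put
\begin{equation*}
\varphi(x)=x\big(1+\log(2/x)\big),\qquad0<x\leq1.
\end{equation*}
This function is increasing, is less than $2$, and tends to $0$ with $x$.

\begin{lemma}\label{lem:thick}
Let $L\geq1$, and let $\alpha$ be a closed curve of thick length at most $L$.
\begin{enumerate}[(i)]
\item If $\Int(\alpha,\gamma)\neq0$ for a core $\gamma$, then $K(X)\geq1/\big(2L\varphi(\ell(\gamma))\big)$.
\item If $K(X)<1/(4L)$, then $\alpha$ is homologous to a sum of closed curves, each of length at most $2L$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{visit} of a curve is a maximal subarc, possibly a point, lying in a tube. If $\alpha$ visits a tube twice, join the two visits by a path in that tube and split $\alpha$ along this path into two closed curves. Each has fewer visits and thick length at most $L$. Repeat until every curve visits each tube at most once. By (T1), each curve then makes at most $L$ visits.

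A curve contained in a tube is homologous to a multiple of its core, and we set it aside. In the other curves, replace each visit by a path with the same endpoints: a boundary arc as in (T2), followed by a segment $\theta=\mathrm{const}$ across the tube if the endpoints lie on different circles. This changes homology classes only by multiples of cores. So $\alpha$ is homologous to a sum of oriented cores and of the modified curves.

Let $\beta$ be a modified curve. If it crosses no core, then $\ell(\beta)\leq2L$. Otherwise let $\gamma_0$ be the shortest core it crosses. This core has the widest tube among those crossed, so
\begin{equation*}
\ell(\beta)\leq L+L(1+2h_{\gamma_0}),\qquad\text{that is,}\qquad\ell(\beta)\ell(\gamma_0)\leq2L\varphi(\ell(\gamma_0)).
\end{equation*}
Now $|\Int(\beta,\gamma_0)|=1$ and $\varphi$ is increasing. Hence, by \eqref{eq:cycles}, every core $\gamma$ crossed by $\beta$ satisfies
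\begin{equation}\label{eq:crossed}
K(X)\geq\frac{1}{2L\varphi(\ell(\gamma))}\geq\frac1{4L}.
\end{equation}
In case (i), some modified curve crosses $\gamma$, since cores do not cross each other, and \eqref{eq:crossed} applies. In case (ii), \eqref{eq:crossed} shows that no modified curve crosses a core, so all summands have length at most $2L$.
\end{proof}

\section{Existence of a minimum}

In this section we prove Theorem \ref{thm:minimum}. We first show that short nonseparating geodesics make $K$ large.

\begin{lemma}\label{lem:diverge}
If $X\in\M_g$ and $\sys_h(X)\leq1$, then
\begin{equation*}
K(X)\geq\frac{1}{70g\,\varphi(\sys_h(X))}.
\end{equation*}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:factor}, closed curves of thick length at most $35g$ generate $H_1(X,\Z)$. One of them has nonzero algebraic intersection with a shortest nonseparating core. Apply Lemma \ref{lem:thick}(i).
\end{proof}

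Separating geodesics are handled by gluing.

\begin{lemma}\label{lem:glue}
Given pieces $W_1,W_2$ of genera $g_1,g_2$, there is $X\in\M_{g_1+g_2}$ such that
\begin{enumerate}[(i)]
\item $K(X)\leq\max\{K(W_1),K(W_2)\}$, and
\item the number of simple closed geodesics shorter than $1$ on $X$ is at most the total number of nonperipheral ones on $W_1$ and $W_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $W_1',W_2'$ from Lemma \ref{lem:strip}, remove their funnels, and glue the two boundaries. We obtain a closed surface $X$ with a separating core $\gamma$ of length $1$. A simple closed geodesic shorter than $1$ cannot cross $T_\gamma$, so it is a nonperipheral geodesic of some $W_i'$. The corresponding geodesic of $W_i$ is no longer. This proves (ii).

Let $\alpha\neq\gamma$ be an oriented simple closed geodesic. It crosses $T_\gamma$ equally often in each direction. Pair off opposite crossings, delete them, and reconnect the loose ends of each pair along the two boundary circles. By (T1) and (T2), this does not increase the length. The homology class is unchanged because $\gamma$ is null-homologous. Thus $\alpha$ is homologous to $\alpha_1+\alpha_2$, where $\alpha_i$ is a cycle on the $i$th side and $\ell(\alpha_1)+\ell(\alpha_2)\leq\ell(\alpha)$. For $\alpha=\gamma$ take $\alpha_1=\alpha_2=0$. Decompose a second geodesic $\beta$ in the same way, and apply \eqref{eq:cycles} to the images of $\alpha_i,\beta_i$ in $W_i$:
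\begin{equation*}
|\Int(\alpha,\beta)|\leq\sum_{i=1}^2K(W_i)\,\ell(\alpha_i)\ell(\beta_i)\leq\max_iK(W_i)\cdot\ell(\alpha)\ell(\beta).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimum}]
Suppose that $X\in\M_g$ has a separating simple closed geodesic shorter than $1$. Cut along it and attach funnels to get two pieces $W_i$. Their closed geodesics lie in $X$, so $K(W_i)\leq K(X)$. Lemma \ref{lem:glue} gives a surface in $\M_g$ with no larger $K$ and with fewer simple closed geodesics shorter than $1$. After finitely many such steps, no separating one remains.

So there is a minimizing sequence $(X_n)$ with $\sys(X_n)\geq\min\{1,\sys_h(X_n)\}$. By Lemma \ref{lem:diverge}, these numbers are bounded below by some $c>0$. The set $\{\sys\geq c\}\subset\M_g$ is compact \cite{Mumford} and $K$ is continuous, so any accumulation point of $(X_n)$ minimizes $K$.
\end{proof}

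Write $m(g)=\min_{\M_g}K$. The same gluing compares different genera.

\begin{corollary}\label{cor:sum}
For $g_1,g_2\geq2$, we have $m(g_1+g_2)\leq\max\{m(g_1),m(g_2)\}$.
\end{corollary}

\begin{proof}
Remove a point from a minimizer $X_i\in\M_{g_i}$, and give the remainder $W_i$ its complete conformal hyperbolic metric. Then $W_i$ is a piece with a cusp. The inclusion $W_i\to X_i$ is $1$-Lipschitz by the Schwarz lemma, so $K(W_i)\leq K(X_i)$. Apply Lemma \ref{lem:glue}(i).
\end{proof}

\section{Estimate of the minimum}

We now prove Theorem \ref{thm:estimate}. The following proposition takes the place of short homology bases.

\begin{proposition}\label{prop:ball}
Let $X\in\M_g$ and $R=1+8\log(17g)$. Then $B_R$ contains two closed curves with nonzero algebraic intersection.
\end{proposition}

\begin{proof}
Suppose not. We claim that
\begin{equation}\label{eq:iso}
\Area(B_t)\leq8\,\ell(\partial B_t)\qquad\text{for almost every }t\in[1,R].
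\end{equation}

By \eqref{eq:f}, the preimage of $B_t$ in $\HH^2$ is a locally finite union of closed discs of radius $t$ and closed neighbourhoods of lines, whose radii grow at unit speed. Discard the values $t=f_\gamma$, and the countably many $t$ for which two of these convex sets meet while their interiors do not. For the remaining $t$, the set $B_t$ is a compact connected subsurface, of genus zero by our assumption. Its boundary lies in $f^{-1}(t)$, so it misses the tubes. It consists of finitely many arcs of circles and hypercycles, of geodesic curvature at most $\coth t\leq\coth1$. The interior angle at each corner is at least $\pi$, because $B_t$ is locally a union of smoothly bounded regions.

Let $\Omega$ be the union of $B_t$ and those complementary components that are discs. It has genus zero and $k\geq1$ boundary curves. If one of them bounds a disc $D$, then $\Omega\subset D$, since no complementary component of $\Omega$ is a disc. Any other boundary curve would then cut off a complementary disc inside $D$, so $k=1$. Otherwise all $k$ curves are noncontractible, and each has length at least $2r$ by (T3). In both cases
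\begin{equation*}
-\chi(\Omega)=k-2\leq\frac{\ell(\partial\Omega)}{2r}.
\end{equation*}
The exterior angles are nonpositive, so the Gauss--Bonnet formula gives
\begin{equation*}
\Area(\Omega)\leq\coth(1)\,\ell(\partial\Omega)-2\pi\chi(\Omega)\leq\Big(\coth1+\frac\pi r\Big)\ell(\partial\Omega)\leq8\,\ell(\partial\Omega).
\end{equation*}
As $B_t\subset\Omega$ and $\partial\Omega\subset\partial B_t$, this proves \eqref{eq:iso}.

By (T3), $\Area(B_1)\geq a_0$. The coarea formula for the $1$-Lipschitz function $f$, together with \eqref{eq:iso}, yields
\begin{equation*}
\Area(B_t)\geq a_0+\frac18\int_1^t\Area(B_u)\,du\qquad(1\leq t\leq R).
\end{equation*}
Hence $\Area(B_R)\geq a_0e^{(R-1)/8}=17g\,a_0$, which contradicts \eqref{eq:area}.
\end{proof}

For the upper bound, a crude form of the congruence construction of \cite{BS} is enough.

\begin{lemma}\label{lem:congruence}
There is a constant $c$ such that, for every large integer $N$, some closed hyperbolic surface has genus at most $cN^9$ and systole at least $\log N-c$.
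\end{lemma}

\begin{proof}
Identify $\HH^2$ with a sheet of $\{Q=-1\}$, where $Q=x^2+y^2-3z^2$. Let $G\subset\mathrm{SL}_3(\Z)$ be the group preserving $Q$ and this sheet. It is a discrete group of orientation-preserving isometries, and it is cocompact because $Q$ has no nontrivial rational zero \cite[\S5.3]{Morris}. The kernel $G_N$ of reduction modulo $N$ is normal in $G$, of index at most $N^9$.

Fix $o\in\HH^2$. Any $A\in G$ is a product of two rotations about $o$ and a translation by $d(o,Ao)$ along a fixed line, so its entries are $O(e^{d(o,Ao)})$. A nontrivial $A\in G_N$ has an entry of absolute value at least $N-1$. It therefore moves $o$ by at least $\log N-O(1)$. By normality the same holds at each point of $Go$, and by cocompactness at each point of $\HH^2$. For large $N$, the quotient $\HH^2/G_N$ is thus a closed surface of area $O(N^9)$ and systole at least $\log N-O(1)$.
\end{proof}

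\begin{proof}[Proof of Theorem \ref{thm:estimate}]
\textbf{Upper bound.} It suffices to treat large $g$. Take the surface of Lemma \ref{lem:congruence} with $N=\lfloor g^{1/20}\rfloor$. Its genus $p$ satisfies $2p^2\leq g$. A connected double cover has genus $2p-1$ and no smaller systole. Choose $0\leq b<p$ with $b\equiv-g\pmod p$. Then $g=ap+b(2p-1)$ for a positive integer $a$. By repeated use of Corollary \ref{cor:sum}, and then Lemma \ref{lem:count},
\begin{equation*}
m(g)\leq\max\{m(p),m(2p-1)\}\leq\frac{9}{(\log N-c)^2}\leq\frac{C}{(\log g)^2}.
\end{equation*}

\textbf{Lower bound.} Let $X\in\M_g$ and $L=2R+1\leq16\log(21g)$. By Proposition \ref{prop:ball} and Lemma \ref{lem:factor}(i), two closed curves of thick length at most $L$ have nonzero algebraic intersection. If $K(X)<1/(4L)$, then by Lemma \ref{lem:thick}(ii) so do two closed curves of length at most $2L$. Therefore
\begin{equation*}
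K(X)\geq\min\Big\{\frac1{4L},\frac1{4L^2}\Big\}\geq\frac1{(32\log(21g))^2}.\qedhere
\end{equation*}
\end{proof}

\section{Asymptotic behavior}\label{sec:asymp}

It remains to prove Theorem \ref{thm:asymp}. Let $X\in\M_g$ with $\sys_h(X)\leq1$. Fix $0<\epsilon\leq1/2$, and let $\mathcal S$ be the set of cores of length at most $\epsilon$, separating or not. For $\gamma\in\mathcal S$ and an oriented simple closed geodesic $\alpha$, put
\begin{equation*}
n_\gamma(\alpha)=\Int(\gamma,\alpha),\qquad\tau_\gamma(\alpha)=\int_{\alpha\cap T_\gamma}d\theta,\qquad U(\alpha)=\sum_{\gamma\in\mathcal S}|\tau_\gamma(\alpha)|\,\ell(\gamma).
\end{equation*}
Here $\gamma$ is oriented by $\theta$, and the sign of $\rho$ is chosen so that a crossing with increasing $\rho$ contributes $+1$ to $n_\gamma$.

\begin{lemma}\label{lem:formula}
Distinct oriented simple closed geodesics $\alpha,\beta$ satisfy
\begin{equation*}
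\Big|\Int(\alpha,\beta)-\sum_{\gamma\in\mathcal S}\big(\tau_\gamma(\alpha)n_\gamma(\beta)-\tau_\gamma(\beta)n_\gamma(\alpha)\big)\Big|\leq\frac{10}{\epsilon^2}\,\ell(\alpha)\ell(\beta).
\end{equation*}
\end{lemma}

\begin{proof}
Two crossings $a,b$ of $T_\gamma$ are graphs $\theta=u(\rho)$ and $\theta=v(\rho)$ of real functions. They meet when $u-v$ passes through an integer. Their signed number of intersections in the interior of $T_\gamma$ is therefore $\tau_\gamma(a)n_\gamma(b)-\tau_\gamma(b)n_\gamma(a)$, up to an error of at most $1$. This formula is exact if one of $a,b$ is the core itself. By (T4), these cases account for all intersections inside the tubes of $\mathcal S$. Each crossing is longer than $1$, so the errors add up to at most $\ell(\alpha)\ell(\beta)$.

Outside the interiors of these tubes, $\inj\geq\epsilon/2$. By Lemma \ref{lem:count}, at most $9\ell(\alpha)\ell(\beta)/\epsilon^2$ intersection points lie there.
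\end{proof}

\begin{lemma}\label{lem:untwist}
Let $\delta=2/\log(2/\epsilon)$. For every oriented simple closed geodesic $\alpha$ there is a number $V(\alpha)\geq0$ such that
\begin{enumerate}[(i)]
\item $U(\alpha)+V(\alpha)\leq(1+\delta)\,\ell(\alpha)$, and
\item $|n_\gamma(\alpha)|\leq M(X)\,\ell(\gamma)\,V(\alpha)$ for all $\gamma\in\mathcal S$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\alpha\in\mathcal S$, take $V(\alpha)=0$. Otherwise replace each crossing of each $T_\gamma$, $\gamma\in\mathcal S$, by the segment $\theta=0$ joined to the old endpoints by boundary arcs as in (T2). Call the new curve $\alpha'$, and let $V(\alpha)=\ell(\alpha')$.

(i) Consider a crossing of length $d$ along which $\theta$ changes by $\tau$. The distance formula in Fermi coordinates \cite[(2.3.2)]{Buser} gives
\begin{equation*}
e^d\geq\cosh d=\cosh^2h_\gamma\,\cosh(\tau\ell(\gamma))+\sinh^2h_\gamma\geq\tfrac18e^{2h_\gamma+|\tau|\ell(\gamma)}.
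\end{equation*}
Its replacement thus has length at most $2h_\gamma+5/4\leq d-|\tau|\ell(\gamma)+4$. There are at most $\ell(\alpha)/(2\log(2/\epsilon))$ such crossings, and summing over them gives (i).

(ii) We may assume $n_\gamma(\alpha)\neq0$, so that $\gamma\in\Gamma$. All passages of $\alpha'$ through $\gamma$ occur at one point, and they cut $\alpha'$ into loops. At least $|n_\gamma(\alpha)|$ of these loops leave $\gamma$ on one side and return from the other. After removal of subloops, each is a simple closed curve crossing $\gamma$ once, so its length is at least $\ell(\alpha_\gamma)$. Hence $|n_\gamma(\alpha)|\leq V(\alpha)/\ell(\alpha_\gamma)\leq M(X)\ell(\gamma)V(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
By Lemma \ref{lem:untwist}, the sum over $\mathcal S$ in Lemma \ref{lem:formula} has absolute value at most
\begin{align*}
M(X)\big(U(\alpha)V(\beta)+U(\beta)V(\alpha)\big)&\leq M(X)\big(U(\alpha)+V(\alpha)\big)\big(U(\beta)+V(\beta)\big)\\
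&\leq(1+\delta)^2M(X)\,\ell(\alpha)\ell(\beta).
\end{align*}
Also $M(X)\leq K(X)$ by definition. So for every $0<\epsilon\leq1/2$,
\begin{equation*}
M(X)\leq K(X)\leq\Big(1+\frac{2}{\log(2/\epsilon)}\Big)^2M(X)+\frac{10}{\epsilon^2}.
\end{equation*}
As $\sys_h(X)\to0$ in $\M_g$, Lemma \ref{lem:diverge} gives $K(X)\to\infty$, and hence $M(X)\to\infty$. Divide by $M(X)$, let $\sys_h(X)\to0$, and then let $\epsilon\to0$.
\end{proof}

\end{document}
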